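\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\md}{mod}
\newcommand{\cKer}{\mathcal K\text{\it er}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
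\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fF}{\mathfrak F}

\begin{document}

\title[Kernel bundles and $K$-theory]{Kernel bundles and the $K$-theory of modules of constant Jordan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Quillen $K$-theory of the exact category of modules of constant Jordan type for an elementary abelian $p$-group of rank $n$. The underlying vector space and the kernel bundles of a module identify it with $K_*(k)\oplus K_*(\bP^{n-1})^{\oplus(p-1)}$. In particular, the Grothendieck group is free of rank $n(p-1)+1$, and we give a basis of modules which also generates the derived category. We obtain the corresponding isomorphism for modules of constant socle type and bundles on Grassmannians. Both results follow from a theorem about all modules and their kernel sheaves on an arbitrary projective variety of subalgebras of an elementary ideal.
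\end{abstract}

\maketitle

\section{Introduction}

In \cite{CFP4}, Carlson, Friedlander and Pevtsova attach to a restricted representation $M$ of a restricted Lie algebra $\fg$ a sequence of coherent sheaves $\cKer^{j,X}(M)$. These live on subvarieties $X$ of the variety $\bE(r,\fg)$ of $r$-dimensional elementary subalgebras, and they record how the socle series of $M$ restricted to $\epsilon$ moves with $\epsilon\in X$. The construction extends those of \cite{FP} and \cite{CFP2}, and it raises two questions: which sheaves occur, and how much of the representation theory do they see? In this paper we answer both questions at the level of algebraic $K$-theory, for subalgebras of an elementary ideal.

The basic case is that of an elementary Lie algebra or, equivalently, of an elementary abelian $p$-group $E$ of rank $n$. For $r=1$ the modules which yield vector bundles are the modules of constant Jordan type of \cite{CFP1}. Carlson and Friedlander \cite{CF} made these into an exact category $\cC(kE)$, using the sequences which split at every $\pi$-point, and began the study of its Grothendieck group. As far as we know, this group has been computed only in the smallest cases, and was not known to be finitely generated in general. We prove in Theorem~\ref{thm:cjt} that
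\[
M\ \mapsto\ \big(M,\ \cKer^1(M),\dots,\cKer^{p-1}(M)\big)
\]
induces an isomorphism
\[
K_i(\cC(kE))\ \stackrel{\sim}{\longrightarrow}\ K_i(k)\oplus K_i(\bP^{n-1})^{\oplus(p-1)}
\]
for every $p$, every $n$ and every $i\geq0$. Thus any invariant which is additive on locally split sequences is determined by the dimension of a module together with the ranks and Chern classes of its kernel bundles. Moreover, all values of these data in $\bZ\oplus K_0(\bP^{n-1})^{\oplus(p-1)}$ occur for virtual modules. Although $kE$ usually has wild representation type, $n(p-1)+1$ explicit modules generate the whole derived category of $\cC(kE)$ (Theorem~\ref{thm:basis}). This is an analogue of Beilinson's generation theorem for projective space \cite{Bei}.

The closest earlier result on realization is due to Benson and Pevtsova \cite{BP}; see also \cite{Ben}. Using modules of stable Jordan type $[1]^s$, they realize every vector bundle on $\bP^{n-1}$ when $p=2$, and its Frobenius pull-back when $p$ is odd. They also derive congruences on Chern classes from a filtration of the trivial bundle. We allow Jordan blocks of all sizes, and then no Frobenius twist is needed. The relation given by their filtration turns out to be the only relation in $K_0$ (Corollary~\ref{cor:BP}).

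Our main result, Theorem~\ref{thm:main}, is more general. It allows any $r$, any projective variety $X$ of $r$-planes in an elementary ideal, however singular, and modules subject to no constancy condition. It identifies the $K$-theory of the modules, for the exact structure defined by the kernel sheaves, with the sum of their ordinary $K$-theory and $r(p-1)$ copies of the $K$-theory of equivariant coherent sheaves on $X$. In particular, it applies to the semi-direct products of \cite{CFP4}. The hypothesis that the members of $X$ lie in one elementary ideal is essential to our proof. We make no claim about the restricted representations of a simple Lie algebra, or about $\cC(kG)$ for an arbitrary finite group.

The proof embeds the modules in an abelian category and shows that this category is built from copies of the category of coherent sheaves on $X$. The embedding uses Auslander's coherent functors \cite{Aus}. The relation between exact structures and Serre subcategories of functors is developed in \cite{En} and \cite{HKR}. Functor categories are used to compute $K$-groups in \cite{Nav}, and to recover coherent sheaves in \cite{Kr}. What is new here is the determination of the layers of the abelian category, which rests on a supply of modules with prescribed kernel sheaves.

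\vspace{0.1in}
In Section~\ref{sec:exact} we recall the kernel sheaves and define the exact structure. Section~\ref{sec:modules} constructs the modules just mentioned, and Section~\ref{sec:envelope} contains the proof of the main theorem. In Section~\ref{sec:res} we show that, for homogeneous $X$, every module has a finite resolution by modules of constant socle type. This transfers the theorem from coherent sheaves to vector bundles. The final section treats modules of constant Jordan type.

We work over an algebraically closed field $k$ of characteristic $p>0$. Group schemes are affine and of finite type over $k$. We write $\md G$ for the abelian category of finite dimensional rational $G$-modules, and $M^\#$ for the linear dual of $M$. If $G$ acts on $X$, then $\Coh^G(X)$ is the category of $G$-equivariant coherent sheaves on $X$.

\section{Kernel sheaves and $X$-exact sequences}
\label{sec:exact}

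Let $V$ be a vector space of dimension $n\geq1$, viewed as an elementary Lie algebra: the bracket and the $p$-th power operation are zero. Its restricted enveloping algebra is the graded algebra
\[
A=\fu(V)=S^*(V)/\langle v^p,\ v\in V\rangle=\textstyle\bigoplus_j A_j .
\]
For an $A$-module $M$ we write $\Rad^jM=A_jM$. The following setting covers groups and Lie algebras together.

\begin{notation}
\label{setup}
Let $G$ be a group scheme and $E\subset G$ a finite commutative normal subgroup scheme, and set $H=G/E$. We assume the following.
\begin{enumerate}
\item The augmentation ideal of the group algebra $kE$ contains a subspace $V$, stable under conjugation by $G$, whose inclusion induces an isomorphism of algebras $A\simeq kE$.
\item Either $G$ is finite, or $G=E\rtimes H$.
\end{enumerate}
We fix $r$ with $1\leq r\leq n$, set $\ell=r(p-1)$, and fix a nonempty $G$-stable closed subvariety $X\subset\Grass(r,V)=\bE(r,V)$.
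\end{notation}

The subgroup $E$ acts trivially on $V$ and on $X$, and the $H$-modules are the $G$-modules annihilated by $V$. By (2), each $G$-module $M$ is a quotient of a $G$-module which is free over $A$: use a free $kG$-module in the first case, and $A\otimes M$ in the second.

\begin{ex}
\label{ex:setup}
Each of the following satisfies (1) and (2).
\begin{enumerate}
\item[(a)] $G=E$ is an elementary abelian $p$-group, and $V$ is a complement to $\Rad^2(kE)$ in $\Rad(kE)$.
\item[(b)] $G$ is a finite group and $E$ is a normal elementary abelian $p$-subgroup with $|G:C_G(E)|$ prime to $p$. A stable complement $V$ exists by Maschke's theorem.
\item[(c)] $V$ is an elementary ideal of a restricted Lie algebra $\fg$, and $E\subset G$ are the corresponding group schemes of height one. Then $\md G$ is the category of $\fu(\fg)$-modules, and $X\subset\bE(r,\fg)$.
\item[(d)] $V$ is a rational module for an algebraic group $H$, and $G=\mathbb V_{(1)}\rtimes H$, where $\mathbb V_{(1)}$ is the Frobenius kernel of the vector group of $V$.
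\end{enumerate}
\end{ex}

For $\epsilon\in X$, let $\fu(\epsilon)_j\subset A_j$ be the span of the products of $j$ elements of $\epsilon$. These spaces are the fibers of an equivariant subbundle $\gamma^{(j)}\subset A_j\otimes\cO_X$, which is nonzero precisely when $0\leq j\leq\ell$. For a $G$-module $M$, the action of $A_j$ gives a map of $G$-equivariant vector bundles
\[
\Theta^j_M:\ M\otimes\cO_X\ \longrightarrow\ M\otimes(\gamma^{(j)})^\vee .
\]
The kernel of its fiber at $\epsilon$ is $\Soc^j(\epsilon^*M)$, where $\epsilon^*M$ is the restriction of $M$ to $\fu(\epsilon)$.

\begin{defn}
The $j$-th \emph{kernel sheaf} of $M$ is $\cKer^j(M)=\ker\Theta^j_M\in\Coh^G(X)$. A short exact sequence of $G$-modules is \emph{$X$-exact} if it remains exact upon applying $\cKer^j$ for $1\leq j\leq\ell$. We denote by $\cM_X(G)$ the category of finite dimensional $G$-modules equipped with the class of $X$-exact sequences.
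\end{defn}

In a local basis of the tautological bundle, $\cKer^j(M)$ is the common kernel of the monomials of degree $j$. It is therefore the sheaf $\cKer^{j,X}(M)$ of \cite{CFP4}. Each functor $\cKer^j$ is left exact, and $\cKer^{\ell+1}(M)=M\otimes\cO_X$. We shall see in Proposition~\ref{prop:embed} that $\cM_X(G)$ is an exact category.

We use two theorems of Quillen \cite[\S4, \S5]{Q}. Call a full subcategory of an exact category \emph{finitely resolving} if it is closed under extensions and under kernels of admissible epimorphisms, and if every object of the ambient category has a finite resolution by its objects. The \emph{resolution theorem} says that the inclusion of such a subcategory induces isomorphisms on $K$-groups. The \emph{d\'evissage theorem} gives the same conclusion for a full subcategory $\cB$ of an abelian category $\cA$, provided that $\cB$ is closed under subobjects, quotients and finite sums, and that every object of $\cA$ has a finite filtration with quotients in $\cB$.

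For example, filtering by powers of the ideal $\Rad A$ shows that the inclusions $\md H\subset\md G$ and $\Coh^H(X)\subset\Coh^G(X)$ induce isomorphisms on $K$-groups. When $G=E$, the inverse isomorphisms are induced by forgetting the action.

\section{Modules with prescribed kernel sheaves}
\label{sec:modules}

The purpose of this section is to show that every equivariant subsheaf of a trivial bundle is the image of a kernel sheaf under a map of modules. We begin with the modules which represent sections of twisted kernel sheaves. The line bundle $\cO(1)$ is that of the Pl\"ucker embedding.

\begin{defn}
\label{defn:N}
Let $Y\subset\Grass(r,V)$ be a closed subvariety, and let $1\leq j\leq\ell$ and $m\geq0$. Set $U=H^0(Y,\cO_Y(m))^\#$, so that $\cO_Y(-m)$ is a subbundle of $U\otimes\cO_Y$. Let $R\subset A_j\otimes U$ be the smallest subspace such that $R\otimes\cO_Y$ contains $\gamma^{(j)}\otimes\cO_Y(-m)$. We define
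\[
N^Y_{j,m}\ =\ (A\otimes U)/A\cdot R .
\]
\end{defn}

The construction is equivariant for any group scheme which acts linearly on $V$ and preserves $Y$. For an $A$-module $M$, a linear map $U\to M$ is the same as a map $\cO_Y(-m)\to M\otimes\cO_Y$. The induced map $A\otimes U\to M$ kills $R$ if and only if $\gamma^{(j)}$ annihilates the image of $\cO_Y(-m)$. Hence
\begin{equation}
\label{eq:represent}
\Hom_A(N^Y_{j,m},M)\ =\ H^0\big(Y,\cKer^{j,Y}(M)(m)\big).
\end{equation}

The relations $R$ force one line in $U$ to be annihilated by $\fu(\epsilon)_j$ for each $\epsilon$. We must show that they force nothing more.

\begin{lemma}
\label{le:immersion}
For $1\leq j\leq\ell$, each nonempty fiber of the morphism $\epsilon\mapsto\fu(\epsilon)_j$, from $\Grass(r,V)$ to the Grassmannian of subspaces of $A_j$, is a single reduced point.
\end{lemma}

\begin{proof}
A functional $\lambda\in V^\#$ extends to a derivation $\partial_\lambda$ of $A$. If $\lambda$ vanishes on $\epsilon$, then $\partial_\lambda$ vanishes on $\fu(\epsilon)_j$. Otherwise, choose a basis $x_1,\dots,x_r$ of $\epsilon$ with $\lambda(x_1)=1$ and $\lambda(x_i)=0$ for $i>1$. Since $1\leq j\leq r(p-1)$, some nonzero monomial of degree $j$ in the $x_i$ involves $x_1$, and $\partial_\lambda$ does not kill it. Thus $\fu(\epsilon)_j$ determines the annihilator of $\epsilon$, and the morphism is injective on points.

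Write $V=\epsilon\oplus V'$, so that $A=\fu(\epsilon)\otimes\fu(V')$. The differential sends a tangent vector $\delta:\epsilon\to V'$ to the map
\[
\fu(\epsilon)_j\to\fu(\epsilon)_{j-1}\otimes V'\subset A_j/\fu(\epsilon)_j,\qquad a\mapsto\sum_i\frac{\partial a}{\partial x_i}\otimes\delta(x_i).
\]
If $\delta\neq0$, choose a functional $\mu$ on $V'$ with $\mu\delta\neq0$. Composing with $1\otimes\mu$ gives $\partial_{\mu\delta}$, which we have just seen to be nonzero on $\fu(\epsilon)_j$. So the differential is injective.
\end{proof}

\begin{lemma}
\label{le:line}
Take $Y=\Grass(r,V)$ in Definition~\ref{defn:N}, and let
\[
\psi:\ U\otimes\cO_Y\ \longrightarrow\ \big((A_j\otimes U)/R\big)\otimes(\gamma^{(j)})^\vee
\]
send $u$ to the map $a\mapsto a\otimes u$. For $m\gg0$, the kernel of each fiber of $\psi$ is the corresponding fiber of $\cO_Y(-m)$. If $r=1$, this holds for all $m\geq1$.
\end{lemma}

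\begin{proof}
Let $\cK\subset A_j^\#\otimes\cO_Y$ be the annihilator of $\gamma^{(j)}$. By the definition of $R$, the annihilator of $R$ in $A_j^\#\otimes H^0(\cO_Y(m))$ is $H^0(\cK(m))$. Fix $\epsilon\in Y$. Evaluation on $\fu(\epsilon)_j$ is a map of sheaves
\[
\cK\otimes\fu(\epsilon)_j\ \longrightarrow\ \cO_Y .
\]
Its zero scheme is the fiber through $\epsilon$ of the morphism of Lemma~\ref{le:immersion}, so its image is the ideal sheaf $\cI_\epsilon$ of the point $\epsilon$. By Serre vanishing, for $m\gg0$ the map
\begin{equation}
\label{eq:onto}
H^0(\cK(m))\otimes\fu(\epsilon)_j\ \longrightarrow\ H^0(\cI_\epsilon(m))
\end{equation}
is surjective. The bound on $m$ does not depend on $\epsilon$, because $\GL(V)$ acts transitively on $Y$.

A vector $u\in U$ is killed by the fiber of $\psi$ at $\epsilon$ if and only if $\fu(\epsilon)_j\otimes u\subset R$. This says that $u$ annihilates the image of \eqref{eq:onto}. The annihilator of $H^0(\cI_\epsilon(m))$ is the line spanned by evaluation at $\epsilon$, which is the fiber of $\cO_Y(-m)$.

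Suppose that $r=1$. Then $j<p$, so that $A_j^\#$ is the space of forms of degree $j$ on $V$. Thus $H^0(\cK(m))$ consists of the forms $\phi(x,y)$ of bidegree $(m,j)$ with $\phi(x,x)=0$, and \eqref{eq:onto} substitutes for $y$ a vector $e$ spanning $\epsilon$. Take $\lambda,\mu\in V^\#$ with $\lambda(e)=0$ and $\mu(e)=1$, and a form $g$ of degree $m-1$. Then
\[
\big(\lambda(x)\mu(y)-\mu(x)\lambda(y)\big)\,g(x)\,\mu(y)^{j-1}
\]
is sent to $\lambda g$. These products span $H^0(\cI_\epsilon(m))$.
\end{proof}

We return to the setting of Notation~\ref{setup}. If $Q$ is a $G$-module which is free over $A$ and $\overline Q=Q/\Rad Q$, then multiplication is an isomorphism of $H$-modules from $A_i\otimes\overline Q$ to $\Rad^iQ/\Rad^{i+1}Q$.

\begin{prop}
\label{prop:realize}
Let $W$ be an $H$-module.
\begin{enumerate}
\item For $1\leq j\leq\ell+1$, there is a map of $G$-modules $N\to W$ such that $\cKer^i(N)\to W\otimes\cO_X$ is zero for $i<j$ and surjective for $i\geq j$.
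\item For $1\leq j\leq\ell$ and any $H$-equivariant coherent subsheaf $\cF\subset W\otimes\cO_X$, there is a map of $G$-modules $N\to W$ such that $\cKer^j(N)\to W\otimes\cO_X$ has image $\cF$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose a surjection of $G$-modules $Q\to W$ with $Q$ free over $A$, and set $N=Q/\Rad^jQ$. For $i\geq j$ we have $\cKer^i(N)=N\otimes\cO_X$. Suppose that $i<j$. Then $i\leq\ell$, so $\gamma^{(i)}$ has locally a nowhere vanishing section $a$. If $s$ is a local section of $\cKer^i(N)$ with image $\bar s$ in $\overline Q\otimes\cO_X$, then $a\otimes\bar s=0$ in $A_i\otimes\overline Q\otimes\cO_X$. Hence $\bar s=0$. Since $N\to W$ factors through $\overline Q$, this proves (1).

(2) Use the notation of Lemma~\ref{le:line}. Take $m$ so large that the lemma applies, that $\cF(m)$ is globally generated, and that $U^\#\to H^0(X,\cO_X(m))$ is surjective. Let $U'\subset W\otimes U^\#$ be the inverse image of $H^0(X,\cF(m))$. Contraction is a map of $H$-modules $U\otimes U'\to W$ which carries $\cO_X(-m)\otimes U'$ onto $\cF$.

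Choose a surjection of $G$-modules $Q\to U\otimes U'$ with $Q$ free over $A$. Let $R'$ be the kernel of the composite surjection
\[
\Rad^jQ\ \longrightarrow\ A_j\otimes\overline Q\ \longrightarrow\ \big((A_j\otimes U)/R\big)\otimes U',
\]
and set $N=Q/R'$. Then $N$ maps onto $U\otimes U'$, and $\Rad^jN=((A_j\otimes U)/R)\otimes U'$. The map $\Theta^j_N$ is the surjection $N\otimes\cO_X\to U\otimes U'\otimes\cO_X$ followed by $\psi_{|X}\otimes1$.

By Lemma~\ref{le:line}, $\psi$ embeds $(U\otimes\cO_Y)/\cO_Y(-m)$ as a subbundle, so the kernel of $\psi_{|X}$ is $\cO_X(-m)$. Therefore $\cKer^j(N)$ is the full inverse image of $\cO_X(-m)\otimes U'$, and its image in $W\otimes\cO_X$ is $\cF$.
\end{proof}

\section{The $K$-theory of $\cM_X(G)$}
\label{sec:envelope}

D\'evissage does not apply to exact categories, so we first replace $\cM_X(G)$ by an abelian category.

Let $\fF$ be the category of finitely presented contravariant additive functors from $\md G$ to abelian groups, and write $h_M=\Hom_G(-,M)$. We recall from \cite{Aus} that $\fF$ is abelian, that each $h_M$ is projective, and that $M\mapsto h_M$ is left exact. Each $F\in\fF$ has a resolution
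\[
0\to h_{M_2}\to h_{M_1}\to h_{M_0}\to F\to0,\qquad M_2=\ker(M_1\to M_0).
\]
An additive functor from $\md G$ to an abelian category extends to a right exact functor on $\fF$. If the given functor is left exact, then this resolution shows that the first left derived functor of the extension vanishes, so that the extension is exact. We thereby obtain exact functors
\[
v:\fF\to\md G,\qquad \Phi_j:\fF\to\Coh^G(X)\quad(1\leq j\leq\ell+1),
\]
with $v(h_M)=M$, $\Phi_j(h_M)=\cKer^j(M)$ and $\Phi_{\ell+1}=v(-)\otimes\cO_X$.

\begin{defn}
Let $\cS\subset\fF$ be the Serre subcategory of objects killed by all of $\Phi_1,\dots,\Phi_{\ell+1}$. We set $\cA=\fF/\cS$, and keep the notation $h_M$, $v$, $\Phi_j$ for the induced objects and exact functors.
\end{defn}

No nonzero object of $\cA$ is killed by every $\Phi_j$. Consequently, the $\Phi_j$ together are faithful and detect exactness. They also detect inclusions: two subobjects $Z,Z'$ of an object of $\cA$ satisfy $Z\subset Z'$ if and only if $\Phi_j(Z)\subset\Phi_j(Z')$ for all $j$. We use these facts without further comment.

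\begin{prop}
\label{prop:embed}
The functor $M\mapsto h_M$ identifies $\cM_X(G)$, with its class of sequences, with a finitely resolving subcategory of $\cA$. In particular, $\cM_X(G)$ is an exact category and $K_*(\cM_X(G))\simeq K_*(\cA)$.
\end{prop}

\begin{proof}
We have $\Hom_{\fF}(F,h_M)=\Hom_G(vF,M)$, as one sees from a presentation of $F$. Since $v$ is exact and kills $\cS$, this functor of $F$ inverts every map whose kernel and cokernel lie in $\cS$. Hence also
\[
\Hom_{\cA}(F,h_M)=\Hom_G(vF,M).
\]
In particular, $h$ is fully faithful. Applying the $\Phi_j$ shows that a sequence of modules is $X$-exact if and only if its image is a short exact sequence in $\cA$.

The essential image of $h$ is closed under kernels, because $h$ is left exact, and every object of $\cA$ has a resolution of length two by objects $h_M$. Finally, consider an exact sequence $0\to h_{M'}\to Z\to h_{M''}\to0$ in $\cA$. The unit of the adjunction maps it to the exact sequence $0\to h_{M'}\to h_{vZ}\to h_{M''}$, by the identity on the outer terms. It follows that $h_{vZ}\to h_{M''}$ is surjective, and then that $Z\simeq h_{vZ}$. The last assertion is the resolution theorem.
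\end{proof}

We now cut $\cA$ into layers. Let $W$ be an $H$-module, so that $\Phi_i(h_W)=W\otimes\cO_X$ for all $i$. For $1\leq j\leq\ell+1$, let $T_j(W)\subset h_W$ be the image of $h_N\to h_W$, where $N\to W$ is given by Proposition~\ref{prop:realize}(1). It is the unique subobject on which $\Phi_i$ is $0$ for $i<j$ and is $W\otimes\cO_X$ for $i\geq j$. We obtain a filtration
\[
h_W=T_1(W)\supset T_2(W)\supset\dots\supset T_{\ell+1}(W)\supset T_{\ell+2}(W)=0,
\]
which is compatible with direct sums in $W$.

\begin{defn}
Set $S_j(W)=T_j(W)/T_{j+1}(W)$. We denote by $\cA_j\subset\cA$ the full subcategory of objects isomorphic to a subquotient of $S_j(W)$ for some $H$-module $W$.
\end{defn}

Each $\cA_j$ is closed under subobjects, quotients and finite sums. The functor $\Phi_i$ vanishes on $\cA_j$ for $i\neq j$, whereas $\Phi_j(S_j(W))=W\otimes\cO_X$. The next proposition is the heart of the argument.

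\begin{prop}
\label{prop:layers}
The exact functors
\[
\Phi_j:\cA_j\to\Coh^H(X)\quad(1\leq j\leq\ell),\qquad v:\cA_{\ell+1}\to\md H
\]
are equivalences of categories.
\end{prop}

\begin{proof}
Let $j\leq\ell$. The values of $\Phi_j$ on $\cA_j$ are $G$-equivariant subquotients of sheaves $W\otimes\cO_X$, so $E$ acts trivially on them. The functor is faithful because the other $\Phi_i$ vanish on $\cA_j$.

We first show that subobjects lift. Let $\cF\subset W\otimes\cO_X$ be an equivariant coherent subsheaf. Let $I$ be the image of $h_N\to h_W$, with $N\to W$ as in Proposition~\ref{prop:realize}(2). The image of $I\cap T_j(W)$ in $S_j(W)$ is a subobject which $\Phi_j$ sends to $\cF$. Now let $Z=Z_1/Z_2$ with $Z_2\subset Z_1\subset S_j(W)$. An equivariant subsheaf of $\Phi_j(Z)$ corresponds to a sheaf between $\Phi_j(Z_2)$ and $\Phi_j(Z_1)$. The lift of the latter lies between $Z_2$ and $Z_1$. Thus every equivariant coherent subsheaf of $\Phi_j(Z)$ comes from a subobject of $Z$.

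To prove fullness, let $f:\Phi_j(Z)\to\Phi_j(Z')$ be a map in $\Coh^H(X)$, with $Z,Z'\in\cA_j$. Lift its graph to a subobject $\Gamma\subset Z\oplus Z'$. The projection $\Gamma\to Z$ is an isomorphism, since it becomes one under every $\Phi_i$. The composite $Z\simeq\Gamma\to Z'$ is sent to $f$.

For $m\gg0$, a given $\cF\in\Coh^H(X)$ is a quotient of $H^0(\cF(m))\otimes\cO_X(-m)$. This is an equivariant subsheaf of $W\otimes\cO_X$ for $W=H^0(\cF(m))\otimes H^0(\cO_X(m))^\#$. Lifting subobjects, we conclude that $\Phi_j$ is essentially surjective.

For $j=\ell+1$, a submodule $W'$ of $W=v(S_{\ell+1}(W))$ lifts to the subobject $S_{\ell+1}(W')$, and the same arguments apply.
\end{proof}

\begin{lemma}
\label{le:filtration}
Every object of $\cA$ has a finite filtration each of whose quotients lies in one of $\cA_1,\dots,\cA_{\ell+1}$.
\end{lemma}

\begin{proof}
The class of objects with such a filtration is closed under subobjects, quotients and extensions. It contains $h_W$ for each $H$-module $W$. For a $G$-module $M$, left exactness of $h$ embeds $h_{\Rad^iM}/h_{\Rad^{i+1}M}$ in $h_W$, where $W=\Rad^iM/\Rad^{i+1}M$. So the class contains every $h_M$, and every object of $\cA$ is a quotient of some $h_M$.
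\end{proof}

\begin{thm}
\label{thm:main}
In the setting of Notation~\ref{setup}, the exact functor $M\mapsto(M,\cKer^1(M),\dots,\cKer^\ell(M))$ induces an isomorphism
\[
K_i(\cM_X(G))\ \stackrel{\sim}{\longrightarrow}\ K_i(\md G)\oplus K_i(\Coh^G(X))^{\oplus r(p-1)}
\]
for every $i\geq0$.
\end{thm}

\begin{proof}
Let $\cB\subset\cA$ be the full subcategory of direct sums $\bigoplus_jZ_j$ with $Z_j\in\cA_j$. There are no nonzero maps from $\cA_i$ to $\cA_j$ for $i\neq j$, so $\cB\simeq\prod_j\cA_j$. A subobject $Z$ of $\bigoplus_jZ_j$ equals $\bigoplus_j(Z\cap Z_j)$, since the two agree under every $\Phi_i$. Hence $\cB$ is closed under subobjects and quotients. By Lemma~\ref{le:filtration} and d\'evissage, the first map in
\[
\bigoplus_{j=1}^{\ell+1}K_i(\cA_j)\longrightarrow K_i(\cA)\xrightarrow{(v,\Phi_1,\dots,\Phi_\ell)}K_i(\md G)\oplus K_i(\Coh^G(X))^{\oplus\ell}
\]
is an isomorphism. By Proposition~\ref{prop:layers}, the composite is the direct sum of the isomorphisms induced by $\md H\subset\md G$ and $\Coh^H(X)\subset\Coh^G(X)$. So the second map is an isomorphism as well, and the theorem follows from Proposition~\ref{prop:embed}.
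\end{proof}

\begin{ex}
Take $G=E$ and $r=1$. Any projective variety $X$ can be embedded in some $\bP(V)$, and then the $K$-theory of coherent sheaves on $X$ is a direct summand of $K_*(\cM_X(E))$. If $X$ is a smooth plane cubic, for instance, $K_0(\cM_X(E))$ contains $p-1$ copies of its Jacobian and is not finitely generated.
\end{ex}

\begin{ex}
Let $H$ be an algebraic group with Lie algebra $\fh$. In Example~\ref{ex:setup}(d), let $V$ be the adjoint module and let $X=\bE(r,\fh)\subset\Grass(r,V)$. This variety need not be smooth or irreducible. For each $j$ with $1\leq j\leq\ell$, Theorem~\ref{thm:main} shows that the sheaves $\cKer^j(M)$ of modules for $\mathbb V_{(1)}\rtimes H$ generate the Grothendieck group of $H$-equivariant coherent sheaves on $\bE(r,\fh)$. This may be compared with the realization of individual homogeneous bundles on orbits in the last section of \cite{CFP4}.
\end{ex}

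\section{Resolutions by modules of constant socle type}
\label{sec:res}

In this section we add two hypotheses to Notation~\ref{setup}. We assume that $X$ is an orbit of a connected algebraic subgroup of $\GL(V)$, so that $X$ is smooth and connected. This subgroup need not be related to $G$, and the main example is $X=\Grass(r,V)$. We also assume that $G$ is either a finite group or a semi-direct product $E\rtimes H$.

\begin{defn}
A $G$-module $M$ has \emph{constant socle type on $X$} if, for each $j$ with $1\leq j\leq\ell$, the dimension of $\Soc^j(\epsilon^*M)$ is the same for all $\epsilon\in X$. These modules form a full subcategory $\cC_X(G)\subset\cM_X(G)$.
\end{defn}

For $X=\Grass(r,V)$ this is the notion of constant $r$-socle type of \cite{CFP2}. Let $\cQ^j(M)$ be the cokernel of $\Theta^j_M$. Since $X$ is reduced and connected, $M$ lies in $\cC_X(G)$ if and only if every $\cQ^j(M)$ is locally free. In that case $\cKer^j(M)$ is a vector bundle with fibers $\Soc^j(\epsilon^*M)$. Hence a short exact sequence of modules in $\cC_X(G)$ is $X$-exact if and only if each of the functors $\Soc^j(\epsilon^*-)$ is exact on it.

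\begin{lemma}
\label{le:cover}
For each $G$-module $M$ there is an $X$-exact sequence $0\to M'\to P\to M\to0$ with $P\in\cC_X(G)$.
\end{lemma}

\begin{proof}
Choose $m$ so that all the sheaves $\cKer^j(M)(m)$ are globally generated, and write $N_j=N^X_{j,m}$. An element $g\in\GL(V)$ which preserves $X$ acts on $N_j$ compatibly with its action on $A$. It therefore carries $\Soc^i(\epsilon^*N_j)$ onto $\Soc^i((g\epsilon)^*N_j)$. By transitivity, $N_j$ has constant socle type on $X$, as does the free module $A$. Consider the evaluation map
\[
P_0=(A\otimes M)\oplus\bigoplus_{j=1}^\ell N_j\otimes\Hom_A(N_j,M)\ \longrightarrow\ M,
\]
where $A$ acts on the left-hand tensor factors. It is surjective. By \eqref{eq:represent}, the image of $\cKer^j(P_0)$ contains the image of every map $\cO_X(-m)\to\cKer^j(M)$, so it is all of $\cKer^j(M)$.

If $G=E\rtimes H$, let $H$ act diagonally and take $P=P_0$. If $G$ is a finite group, take $P=kG\otimes_AP_0$. As an $A$-module this is a direct sum of conjugates of $P_0$, one of which is $P_0$ itself. Each conjugate has constant socle type on $X$, because $G$ preserves $V$ and $X$.
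\end{proof}

\begin{thm}
\label{thm:resolution}
The subcategory $\cC_X(G)\subset\cM_X(G)$ is finitely resolving. More precisely, every $G$-module $M$ has a resolution
\[
0\to P_d\to\dots\to P_1\to P_0\to M\to0,\qquad d=\dim X,
\]
spliced from $X$-exact sequences, in which each $P_i$ has constant socle type on $X$.
\end{thm}

\begin{proof}
Let $0\to M'\to M\to M''\to0$ be $X$-exact. Apply the snake lemma to the maps $\Theta^j$. Since $\cKer^j(M)\to\cKer^j(M'')$ is surjective, the connecting map is zero, and
\begin{equation}
\label{eq:coker}
0\to\cQ^j(M')\to\cQ^j(M)\to\cQ^j(M'')\to0
\end{equation}
is exact. Locally free sheaves are closed under extensions and under kernels of surjections, so $\cC_X(G)$ has the two closure properties.

Construct $P_0,\dots,P_{d-1}$ by repeated use of Lemma~\ref{le:cover}, and let $P_d$ be the last kernel. By \eqref{eq:coker}, $\cQ^j(P_d)$ is a $d$-th syzygy of $\cQ^j(M)$ in a resolution by locally free sheaves. It is locally free because $X$ is smooth of dimension $d$.
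\end{proof}

Let $K^G_*(X)$ be the $K$-theory of $G$-equivariant vector bundles on $X$. Since $X$ is smooth and $\cO_X(1)$ is equivariant and ample, these bundles form a finitely resolving subcategory of $\Coh^G(X)$. Theorems~\ref{thm:main} and \ref{thm:resolution} now give the following.

\begin{thm}
\label{thm:bundles}
For every $i\geq0$, the underlying module and the kernel bundles induce an isomorphism
\[
K_i(\cC_X(G))\ \stackrel{\sim}{\longrightarrow}\ K_i(\md G)\oplus K_i^G(X)^{\oplus r(p-1)} .
\]
\end{thm}

\begin{cor}
\label{cor:grass}
Let $E$ be an elementary abelian $p$-group of rank $n$, and let $\cC_r(kE)$ be the exact category of $kE$-modules of constant $r$-socle type. The underlying vector space and the kernel bundles induce isomorphisms
\[
K_i(\cC_r(kE))\ \stackrel{\sim}{\longrightarrow}\ K_i(k)\oplus K_i(\Grass(r,n))^{\oplus r(p-1)} .
\]
In particular, $K_0(\cC_r(kE))$ is free abelian of rank $1+r(p-1)\binom nr$.
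\end{cor}

\begin{proof}
Take $G=E$ and $X=\Grass(r,V)$. As noted in Section~\ref{sec:exact}, forgetting the action of $E$ induces isomorphisms on the $K$-groups on the right of Theorem~\ref{thm:bundles}. The group $K_0(\Grass(r,n))$ is free on the classes of the $\binom nr$ Schubert varieties.
\end{proof}

\section{Modules of constant Jordan type}
\label{sec:cjt}

From now on $r=1$ and $X=\bP(V)=\bP^{n-1}$. The dimensions of the spaces $\Soc^j(\epsilon^*M)$ then carry the same information as the Jordan type of $\epsilon^*M$.

Let $G$ be a finite group with a unique maximal elementary abelian $p$-subgroup $E$, of rank $n\geq1$, and suppose that $|G:C_G(E)|$ is prime to $p$. Examples are the abelian $p$-groups and, more generally, the groups of order divisible by $p$ in which all elements of order $p$ are central. Choose $V$ as in Example~\ref{ex:setup}(b). Each $\pi$-point of $G$ is equivalent to one defined by a vector of $V$, after an extension of scalars. By \cite{FPS}, generic and maximal Jordan types do not depend on the representative of an equivalence class of $\pi$-points. It follows that the objects of $\cC_X(G)$ are exactly the modules of constant Jordan type (see \cite[\S3]{CFP1}).

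A short exact sequence of $k[t]/t^p$-modules splits if and only if $\Hom(k[t]/t^j,-)$ is exact on it for all $j$. This in turn holds if and only if the Jordan type of the middle term is the sum of the other two types. Hence a sequence of modules of constant Jordan type is $X$-exact if and only if it splits at every $\pi$-point. In other words, $\cC_X(G)$ is the exact category $\cC(kG)$ of \cite{CF}.

\begin{thm}
\label{thm:cjt}
Let $E$ be an elementary abelian $p$-group of rank $n$. The functor $M\mapsto(M,\cKer^1(M),\dots,\cKer^{p-1}(M))$ induces isomorphisms
\[
K_i(\cC(kE))\ \stackrel{\sim}{\longrightarrow}\ K_i(k)\oplus K_i(\bP^{n-1})^{\oplus(p-1)},\qquad i\geq0.
\]
More generally, for a finite group $G$ as above,
\[
K_i(\cC(kG))\ \simeq\ K_i(\md G)^{\oplus(n(p-1)+1)} .
\]
Thus $K_0(\cC(kG))$ is free abelian of rank $s\cdot(n(p-1)+1)$, where $s$ is the number of simple $kG$-modules.
\end{thm}

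\begin{proof}
The first statement is the case $r=1$ of Corollary~\ref{cor:grass}. The second follows from Theorem~\ref{thm:bundles} and the equivariant projective bundle theorem \cite[\S3]{Th}, according to which $K_i^G(\bP(V))\simeq K_i(\md G)^{\oplus n}$.
\end{proof}

We restate the case $i=0$ in terms of the bundles of Benson and Pevtsova. Write $\theta=\Theta^1_M:M\otimes\cO_X\to M\otimes\cO_X(1)$. Following \cite{BP}, set
\[
\cF_i(M)=\frac{\ker\theta\cap\operatorname{im}\theta^{i-1}}{\ker\theta\cap\operatorname{im}\theta^{i}},\qquad 1\leq i\leq p,
\]
where kernels and images are twisted so as to be subsheaves of $M\otimes\cO_X$. If $M$ has constant Jordan type, then $\cF_i(M)$ is a vector bundle whose rank is the number of Jordan blocks of size $i$. Let $q\in K_0(\bP^{n-1})$ be the class of $\cO(1)$.

\begin{cor}
\label{cor:BP}
The map $[M]\mapsto([\cF_1(M)],\dots,[\cF_p(M)])$ is an isomorphism from $K_0(\cC(kE))$ onto the group of all $(f_1,\dots,f_p)\in K_0(\bP^{n-1})^{\oplus p}$ such that
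\[
\sum_{i=1}^p(1+q+\dots+q^{i-1})f_i\ \in\ \bZ\cdot[\cO].
\]
\end{cor}

\begin{proof}
For $1\leq j\leq p$, the map $\theta^{j-1}$ identifies $\cKer^j(M)/\cKer^{j-1}(M)$ with $(\ker\theta\cap\operatorname{im}\theta^{j-1})(j-1)$. Therefore
\[
[\cKer^j(M)]-[\cKer^{j-1}(M)]=q^{j-1}\sum_{i\geq j}[\cF_i(M)] .
\]
These equations define an automorphism of $K_0(\bP^{n-1})^{\oplus p}$ which carries $([\cF_i(M)])_i$ to $([\cKer^j(M)])_j$. Its last coordinate is the sum displayed in the statement, and $[\cKer^p(M)]=(\dim M)[\cO]$. Now apply Theorem~\ref{thm:cjt}.
\end{proof}

We conclude with explicit generators. For $1\leq j\leq p-1$, define
\[
M_{j,0}=kE/\Rad^{j+1}(kE),\qquad M_{j,m}=N^X_{j,m}/\Rad^{j+1}N^X_{j,m}\quad(1\leq m\leq n-1).
\]
These modules carry compatible actions of $\GL(V)$, so they have constant Jordan type.

\begin{thm}
\label{thm:basis}
Consider the $n(p-1)+1$ modules $k$ and $M_{j,m}$, where $1\leq j\leq p-1$ and $0\leq m\leq n-1$.
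\begin{enumerate}
\item Their classes form a basis of $K_0(\cC(kE))$.
\item They generate the bounded derived category $D^b(\cC(kE))$ as a triangulated category, without passing to direct summands.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\cJ^i(M)=(M\otimes\cO_X)/\cKer^i(M)$ and $U_m=H^0(\cO_X(m))^\#$. We have $\cJ^i(k)=0$ for all $i\geq1$, and $\cJ^i(M_{j,m})=0$ for $i>j$. Moreover,
\begin{equation}
\label{eq:J}
\cJ^j(M_{j,0})\simeq\cO_X,\qquad \cJ^j(M_{j,m})\simeq(U_m\otimes\cO_X)/\cO_X(-m)\quad(m\geq1),
\end{equation}
the second isomorphism by Lemma~\ref{le:line}. The classes of $\cO,\cO(-1),\dots,\cO(1-n)$ form a basis of $K_0(\bP^{n-1})$, and hence so do the classes of the $n$ sheaves \eqref{eq:J}. By Theorem~\ref{thm:cjt}, $(\dim,\cJ^1,\dots,\cJ^{p-1})$ identifies $K_0(\cC(kE))$ with $\bZ\oplus K_0(\bP^{n-1})^{\oplus(p-1)}$. In these coordinates the given modules form a block triangular matrix with invertible diagonal blocks. This proves (1).

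The inclusion of a finitely resolving subcategory induces an equivalence of bounded derived categories (see \cite[\S12]{Kel}). By Proposition~\ref{prop:embed} and Theorem~\ref{thm:resolution}, we may therefore prove (2) in $D^b(\cA)$. Let $\cT$ be the strictly full triangulated subcategory generated by $h_k$ and the $h_{M_{j,m}}$. We show by induction that $\cA_j\subset\cT$ for $1\leq j\leq p-1$.

Let $1\leq j\leq p$, and suppose that $\cA_i\subset\cT$ for all $i<j$. Then:
\begin{enumerate}
\item[(a)] If $Z\in\cA$ and $\Phi_i(Z)=0$ for all $i\geq j$, then $Z\in\cT$. This follows from Lemma~\ref{le:filtration}.
\item[(b)] If $\cKer^j(M)=M\otimes\cO_X$, then $h_M\in\cT$. Indeed, for $M\neq0$ choose a surjection $M\to k$ with kernel $M'$. The cokernel of $h_M\to h_k$ lies in $\cT$ by (a), and the kernel $h_{M'}$ lies in $\cT$ by induction on the dimension.
\end{enumerate}

Suppose that $j\leq p-1$, and let $M=M_{j,m}$ and $W=M/\Rad M$. By (b), both $h_{\Rad M}$ and $h_W$ lie in $\cT$. Hence so does the cokernel $Z$ of $h_M\to h_W$. We have $\Phi_i(Z)=0$ for $i>j$, and $\Phi_j(Z)=\cJ^j(M)$. Let $Z'\subset Z$ be the image of $T_j(W)$. Since $T_{j+1}(W)$ maps to zero in $Z$, the object $Z'$ lies in $\cA_j$, and $\Phi_j(Z')=\cJ^j(M)$. By (a) we have $Z/Z'\in\cT$, so $Z'\in\cT$.

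Under the equivalence $\cA_j\simeq\Coh(\bP^{n-1})$, the class $\cA_j\cap\cT$ thus contains the sheaves \eqref{eq:J}. If it contains two terms of a short exact sequence, then it contains the third. So it contains $\cO(-m)$ for $0\leq m\leq n-1$. The Koszul complex then shows that it contains all line bundles, and Hilbert's syzygy theorem shows that it contains all coherent sheaves. This completes the induction.

Finally, (b) for $j=p$ shows that $\cT$ contains every $h_M$, so that $\cT=D^b(\cA)$.
\end{proof}

\end{document}
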